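\documentclass[leqno]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}

\title{\textbf{The isometry problem for naturally reductive pseudo-Riemannian spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
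\maketitle

\begin{abstract}
The canonical connection of a simply connected naturally reductive space of any dimension and signature is shown to be determined by the metric, unless the space has a factor in a short list of symmetric spaces or a parallel null distribution in the kernel of its Ricci tensor. Apart from these cases, this gives the full isometry group and decides when two spaces are isometric. In Lorentzian signature the null case is also settled, and every such space is naturally reductive for its full isometry group. A five-dimensional example shows that the last statement fails in index two.
\end{abstract}

\section{Introduction}

Naturally reductive Riemannian spaces have been classified up to dimension eight (see \cite{TV}, \cite{KV1}, \cite{KV2}, \cite{AFF}, \cite{St}). For indefinite metrics, Batat, Castrill\'on L\'opez and Rosado Mar\'{\i}a \cite{BCR} treated dimension four and found indecomposable families with no Riemannian analogue. Ernst and Galaev \cite{EG} later showed how to build the Lorentzian spaces of every dimension from Riemannian ones. These works proceed through the torsion and the curvature of a canonical connection, so the objects they produce are presentations $M=G/H$. To pass from presentations to metrics, one must know when a single metric has two canonical connections. The same question governs the computation of the full isometry group.

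In the Riemannian case the answer is due to Olmos and Reggiani \cite{OR1}, \cite{OR2}: on a simply connected irreducible space the canonical connection is unique, except possibly for spheres, compact Lie groups and the symmetric duals of the latter. For indefinite metrics we only know of results on the isometries of special families, such as nilpotent groups (see \cite{dBO}, \cite{LRV}), where isometries of a non-Riemannian kind already appear.

Here we treat all dimensions and signatures. Theorem \ref{main} shows that there are only two possible sources of non-uniqueness: factors which are real or complex forms of the Riemannian exceptions (or are flat), and parallel null distributions annihilated by the Ricci tensor. In particular, it covers all spaces with irreducible holonomy and all spaces with non-degenerate Ricci tensor. Theorem \ref{lorentz} describes the second source completely for indecomposable Lorentzian metrics. Both results only require the existence of a linear geodesic graph. This condition is known to imply natural reductivity when the isotropy is compact (see \cite{Sz} and the discussion in \cite{NW}), and we obtain the implication with no compactness assumption in the cases above.

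The starting point is taken from \cite{OR1}: the difference of two canonical connections is a $3$-form with values in the full isotropy algebra. We also use the skew-torsion holonomy theorem of Nagy \cite{Na} and Olmos--Reggiani \cite{OR1}. That theorem concerns irreducible representations, whereas the isotropy of an indefinite metric need not be completely reducible. Most of the work consists in producing a parallel null distribution from a null subspace which is only known to be isotropy invariant. For this we show that an obstruction to parallelism forces a map to a projective space sending geodesics to lines, and we study the Schwarzian derivatives of the projected geodesics.

The article is organized as follows. We begin with the relation between canonical connections and Killing fields, and with the algebra of $3$-forms with values in the isotropy. The two theorems are then stated and proved in turn. We finish with examples, which include an application to the four-dimensional list and show the limits of both results.

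\section{Preliminaries}

\subsection{Naturally reductive structures}

Throughout, $(M,g)$ is a connected, simply connected, complete and homogeneous pseudo-Riemannian manifold. Completeness is automatic for naturally reductive spaces. We fix $o\in M$, put $V=T_oM$, and use the metric $\langle\cdot,\cdot\rangle$ to identify $V$ with $V^*$ and $\Lambda^2V$ with $\so(V)$, so that $(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x$. For $\Theta\in\Lambda^3V$ we define $\Theta_x\in\so(V)$ by $\langle\Theta_xy,z\rangle=\Theta(x,y,z)$. Then
\[
(A\cdot\Theta)_x=[A,\Theta_x]-\Theta_{Ax},\qquad A\in\so(V).
\]
A subspace is \emph{null} if the metric vanishes identically on it.

Let $\g$ be the Lie algebra of \emph{all} Killing fields. We identify $X\in\g$ with the pair $(X_o,(\nabla X)_o)\in V\oplus\so(V)$, where $\nabla$ is the Levi-Civita connection. The negative of the bracket of vector fields is then (see \cite{Ko})
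\begin{equation}
[(x,A),(y,B)]=(Ay-Bx,\,[A,B]-R(x,y)).\label{bracket}
\end{equation}
Let $\h\subset\so(V)$ be the full isotropy algebra. As $M$ is analytic, complete and simply connected, a linear isometry of $V$ preserving all the tensors $\nabla^kR$ extends to an isometry of $M$ (see \cite[Chapter VI, \S 7]{KN}). Hence
\begin{equation}
\h=\{A\in\so(V)\mid A\cdot\nabla^kR=0\text{ for all }k\geq0\}.\label{iso}
\end{equation}
In particular $\h$ is algebraic. Every algebraic linear Lie algebra has a \emph{Levi decomposition} $\mathfrak r\ltimes\mathfrak u$, where $\mathfrak r$ acts completely reducibly and $\mathfrak u$ is an ideal of nilpotent endomorphisms (see \cite{Mo}). The ideal $\mathfrak u$ acts trivially on every irreducible subquotient.

We call $D\in\Lambda^3V$ a \emph{geodesic form} if $X_x=(x,D_x)$ belongs to $\g$ for every $x\in V$. Since $D_xx=0$, the orbit of $X_x$ through $o$ is the geodesic with initial velocity $x$. Thus a geodesic form is a linear geodesic graph, with no equivariance imposed. We put
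\begin{align*}
\tilde R(x,y)&=R(x,y)-[D_x,D_y]+2D_{D_xy},\\
\cS&=\{\Theta\in\Lambda^3V\mid\Theta_x\in\h\text{ for all }x\in V\}.
\end{align*}
The geodesic forms are the elements of $D+\cS$. From (\ref{bracket}) we get
\begin{equation}
\h\cdot D\subset\cS,\qquad\tilde R(x,y)\in\h.\label{basic}
\end{equation}
Moreover $\nabla_x\nabla^kR=D_x\cdot\nabla^kR$, because $X_x$ preserves $\nabla^kR$.

A \emph{naturally reductive structure} is a tensor $\nabla-\widetilde\nabla$, where $\widetilde\nabla$ is the canonical connection of a naturally reductive presentation of $(M,g)$ by some transitive group of isometries.

\begin{proposition}\label{structures}
Evaluation at $o$ identifies the naturally reductive structures with the geodesic forms $D$ such that $\tilde R(x,y)\cdot D=0$ for all $x,y\in V$. A geodesic form invariant under all isometries fixing $o$ is a naturally reductive structure for the full isometry group.
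\end{proposition}

\begin{proof}
If $D=\nabla-\widetilde\nabla$, the reductive complement is $\m=\{X_x\mid x\in V\}$. So $D_o$ is a geodesic form and it determines $\widetilde\nabla$. The curvature of $\widetilde\nabla$ is $\tilde R$, and it annihilates the $\widetilde\nabla$-parallel tensor $D$.

Conversely, let $\h_D$ be the annihilator of $D$ in $\h$ and suppose that it contains all the $\tilde R(x,y)$. By (\ref{bracket}), $\h_D\oplus\m$ is a subalgebra of $\g$ with a naturally reductive decomposition. The orbit of $o$ under the corresponding group is open and contains every geodesic that meets it, so it is $M$. The last assertion now follows from (\ref{basic}).
\end{proof}

The torsion of $\widetilde\nabla$ is $\tilde T=-2D$, and $(V,\langle\cdot,\cdot\rangle,\tilde T,\tilde R)$ is called the \emph{infinitesimal model} of the structure. From now on we assume that $M$ has a geodesic form $D$.

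\subsection{Parallel distributions}\label{parallel}

An $\h$-invariant subspace $W\subset V$ extends to a distribution preserved by all Killing fields. Since $\nabla_X=\mathcal L_X+\nabla X$, this distribution is parallel if and only if $D_xW\subset W$ for all $x$. In that case we say that $W$ is \emph{stable}. We use the same word for subspaces of $V^{\C}$ invariant under $\h$ and all the $D_x$. The notion does not depend on the choice of $D$. If $D$ is a naturally reductive structure, invariance under $\h_D$ and all the $D_x$ already gives a parallel distribution, for the same reason.

If $W\subset V$ is stable and non-degenerate, the de Rham--Wu theorem \cite{Wu} gives a product $M=M'\times M''$ with tangent spaces $W$ and $W^\perp$. Killing fields preserve both foliations. Therefore $\g$, $\h$ and $\cS$ split accordingly, and every geodesic form (resp.\ naturally reductive structure) is a sum of geodesic forms (resp.\ naturally reductive structures) of the factors.

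\subsection{Three-forms with values in the isotropy}

We will need the following result.

\begin{theorem}\label{STHT}
\textbf{(Skew-torsion holonomy theorem, \cite{Na}, \cite{OR1})} Let $E$ be a Euclidean space and $\mathfrak k\subsetneq\so(E)$ an irreducible subalgebra. If $0\neq\Theta\in\Lambda^3E$ and $\Theta_x\in\mathfrak k$ for all $x$, then $[x,y]=\Theta_xy$ makes $E$ a simple Lie algebra and $\mathfrak k=\operatorname{ad}E$.
\end{theorem}

The same statement holds over $\C$. Indeed, an irreducible subalgebra of $\so(n,\C)$ is semisimple, and its compact real form is conjugate to an irreducible subalgebra of $\so(n)$.

The space $\cS$ is an $\h$-module. Hence
\[
\n=\operatorname{span}\{\Theta_x\mid\Theta\in\cS,\ x\in V\}
\]
is an ideal of $\h$. We put $U=\n V$. Then $\cS\subset\Lambda^3U$, and $U^\perp$ is the space of vectors annihilated by $\n$. If $P$ is an $\h$-invariant subspace, then
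\begin{equation}
\Theta(P,P^\perp,V)=0,\qquad\Theta\in\cS.\label{PP}
\end{equation}
We shall use several times the following observation, which has a counterpart in \cite{OR1}. For any $3$-form $\Theta$ and any $B\in\so(V)$,
\begin{equation}
[B,\Theta_x]=0\text{ for all }x\quad\Longrightarrow\quad B\Theta_x=0\text{ for all }x.\label{centr}
\end{equation}
Indeed, $\langle B\Theta_xy,z\rangle$ is skew-symmetric in $x,y$ and symmetric in $y,z$.

Propositions \ref{support} and \ref{quotient} below hold both for $V$ and for $V^{\C}$, with the same proofs.

\begin{proposition}\label{support}
Let $W$ be a non-degenerate $\h$-invariant subspace. Then $\n=(\n\cap\so(W))\oplus(\n\cap\so(W^\perp))$, and $\n W$ is stable. In particular $U$ is stable.
\end{proposition}

\begin{proof}
By (\ref{PP}), every $\Theta\in\cS$ is the sum of $\Theta'\in\Lambda^3W$ and $\Theta''\in\Lambda^3W^\perp$. Both lie in $\cS$, since $\Theta'_x=\Theta_x$ for $x\in W$. This gives the splitting of $\n$.

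Let $\Theta\in\cS\cap\Lambda^3W$, $A=\Theta_x$ and $w\in(\n W)^\perp$. The form $A\cdot D\in\cS$ vanishes on $(W^\perp)^3$, so it also lies in $\cS\cap\Lambda^3W$. Contraction with $w$ annihilates this space. Thus $Aw=0$ and $0=(A\cdot D)_w=[A,D_w]$. By (\ref{centr}), $D_w(\n W)=0$. Hence $D(V,\n W,(\n W)^\perp)=0$.
\end{proof}

\begin{proposition}\label{ricci}
Let $N\subset U$ be a stable null subspace and put $\rho(x,y)=\tr(R(x,y)|_N)$. Then $\rho(U,V)=0$ and $\Ric(N,V)=0$.
\end{proposition}

\begin{proof}
The $2$-form $\rho$ is $\h$-invariant, so the first claim follows from (\ref{centr}). Since the curvature operators preserve $N$, we have $R(N,N^\perp)=0$. The Bianchi identity then gives $R(p',x)p=R(p,x)p'$ for $p,p'\in N$. The map $y\mapsto R(y,x)p$ takes values in $N$, so its trace is $\Ric(x,p)=\rho(p,x)=0$.
\end{proof}

If $P$ is $\h$-invariant and $L=V/P^\perp$, each $\Theta\in\cS$ induces a skew-symmetric product $\Theta(x,y)=\Theta_xy$ on $L$. We denote the space of these products by $\cS_L$, and the images of $\h$ and $\n$ in $\gl(L)$ by $\h_L$ and $\n_L$.

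\begin{proposition}\label{quotient}
Let $P$ be an $\h$-invariant subspace with $[\n,\n]P=P$. For $z\in P^\perp$, the operator $D_z$ preserves $P^\perp$ and so induces $\delta_z\in\End(L)$. Moreover:
\begin{enumerate}
\item $\delta_{Az}=[A,\delta_z]$ for $A\in\h$.
\item If $A\in\h$ and $AV\subset P^\perp$, the product $(x,y)\mapsto\delta_{Ay}x-\delta_{Ax}y$ belongs to $\cS_L$.
\item For $\delta=\delta_z$ and $\Theta\in\cS_L$, the product
\begin{equation}
(x,y)\mapsto\Theta(\delta x,y)+\Theta(x,\delta y)-2\delta\Theta(x,y)\label{star}
\end{equation}
belongs to $\cS_L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\in P$ and $z,w\in P^\perp$. By (\ref{basic}) and (\ref{PP}), $(A\cdot D)(p,w,y)=0$ for all $A\in\h$ and $y\in V$. For $A=\Theta_z$, which annihilates $p$, this reads
\[
D(p,w,\Theta_yz)=D(p,\Theta_zw,y).
\]
The right-hand side is skew-symmetric in $z,w$. Hence $D(p,Az,w)=D(p,z,Aw)$ for $A\in\n$, and $(A\cdot D)(p,z,w)=0$ becomes
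\[
D(Ap,z,w)=-2D(p,Az,w).
\]
Applying this twice we get $D(ABp,z,w)=4D(p,BAz,w)$ for $A,B\in\n$. Therefore
\[
D([A,B]p,z,w)=-4D(p,[A,B]z,w)=2D([A,B]p,z,w).
\]
It follows that $D(P,P^\perp,P^\perp)=0$, which is the first assertion.

Statement 1 holds because $(A\cdot D)_z$ maps $V$ into $P^\perp$. The product in statement 2 is the one induced by $A\cdot D$. Finally, for $A=\Theta_z$ we have $Ax=-\Theta_xz$, so
\begin{equation}
\delta_{\Theta_zx}=-[\Theta_x,\delta_z],\label{deltaTheta}
\end{equation}
and statement 2 gives (\ref{star}).
\end{proof}

\section{Uniqueness theorems}

We call \emph{exceptional} the universal coverings of the following symmetric spaces:
\begin{itemize}
\item the spaces of constant curvature of dimension at least $3$, in any signature;
\item the complex spheres $SO(n+1,\C)/SO(n,\C)$, $n\geq3$, with an invariant metric;
\item the real or complex simple Lie groups with a bi-invariant metric;
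\item the spaces $K^{\C}/K$ with an invariant metric, where $K$ is a real form of the complex simple group $K^{\C}$.
\end{itemize}

\begin{theorem}\label{main}
Let $(M,g)$ be a simply connected naturally reductive pseudo-Riemannian manifold of any dimension and signature or, more generally, a simply connected complete homogeneous manifold with a geodesic form. Then one of the following holds.
\begin{enumerate}
\item $M$ has a non-zero parallel null distribution which is contained in the kernel of the Ricci tensor and is preserved by all Killing fields.
\item $M=M_0\times M_1\times\cdots\times M_k$, $k\geq0$, where $M_1,\ldots,M_k$ are exceptional and $M_0$ (possibly a point) has exactly one geodesic form. This form is a naturally reductive structure for the full isometry group of $M_0$. Every naturally reductive structure of $M$ is a sum of structures of the factors.
\end{enumerate}
\end{theorem}

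The first alternative cannot occur if the holonomy is irreducible or if the Ricci tensor is non-degenerate.

\begin{corollary}\label{cor}
Let $M$ be a simply connected naturally reductive space with no exceptional factor and no non-zero parallel null distribution in the kernel of its Ricci tensor. Then:
\begin{enumerate}
\item The canonical connection of $M$ is unique, and the full isotropy group is the automorphism group of the infinitesimal model.
\item A simply connected naturally reductive space is isometric to $M$ if and only if its infinitesimal model is isomorphic to that of $M$.
\item If the transvection algebra $\mathfrak t=\m+[\m,\m]$ is semisimple, the algebra of Killing fields is the direct sum of $\mathfrak t$ and the algebra of $\mathfrak t$-invariant vector fields.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $M=M_0$, so isometries respect the canonical connections. Conversely, the model determines all the tensors $\nabla^kR$, so an isomorphism of models extends to an isometry. For the last statement, $\m$ is $\h$-invariant and hence $\mathfrak t$ is an ideal of $\g$. A semisimple ideal is complemented by its centralizer. Finally, a $\mathfrak t$-invariant field $\xi$ satisfies $\nabla_x\xi=D_x\xi$, so it is a Killing field.
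\end{proof}

\begin{theorem}\label{lorentz}
Let $(M,g)$ be as in Theorem \ref{main}, of Lorentzian signature.
\begin{enumerate}
\item $M$ has a naturally reductive structure $D^0$ invariant under all its isometries.
\item Suppose that $M$ is indecomposable and not of constant curvature. Then either $D^0$ is the only naturally reductive structure, or $M$ has a parallel null vector field $p$ and its naturally reductive structures are exactly
\[
D^0+p\wedge\omega,\qquad\omega\in\mathfrak c,
\]
where $\mathfrak c=\{\omega\in\so(p^\perp/\R p)\mid p\wedge\omega\in\cS\}$ is a compact Lie algebra.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof constructs $D^0$ from the metric with no choices. Two simply connected naturally reductive Lorentzian spaces are therefore isometric if and only if the models of their structures $D^0$ are isomorphic. This decides the isometries among the spaces constructed in \cite{EG}. On the other hand, we do not list the structures of the exceptional spaces, and in index at least two we do not describe all the structures in the first case of Theorem \ref{main}.
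\end{remark}

\section{Proof of Theorem \ref{main}}\label{proofmain}

By Proposition \ref{support}, $U\cap U^\perp$ is stable. If it is not zero, Proposition \ref{ricci} gives the first alternative. Otherwise $M=M_0\times M'$, with tangent spaces $U^\perp$ and $U$. The space $\cS$ of $M_0$ is zero. So $M_0$ has only one geodesic form, and Proposition \ref{structures} applies to it. It remains to study $M'$, and we thus assume that
\begin{equation}
\n V=V.\label{full}
\end{equation}

In \S\S\ref{s1}--\ref{s3} we complexify $V$, $\g$, $\h$, $\n$ and $\cS$ without changing the notation, and we prove the following statement.

\begin{proposition}\label{key}
Under assumption (\ref{full}), if $V$ contains a non-zero $\h$-invariant null subspace, then it contains a non-zero stable null subspace.
\end{proposition}

We first note that $[\n,\n]$ annihilates no non-zero vector. Otherwise $\n$ would have a common eigenvector $v$. The skew-symmetric operators $\Theta_v$, $\Theta\in\cS$, would take values in $\C v$ and so would vanish, against (\ref{full}). In particular $[\n,\n]V=V$.

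Let $I$ be a minimal non-zero $\h$-invariant null subspace. By the above, $[\n,\n]I=I$. The module $L=V/I^\perp\simeq I^*$ is irreducible, of dimension $n\geq2$, and $\cS_L\neq0$. We write $\bar v\in L$ for the class of $v\in V$. Proposition \ref{quotient} gives an equivariant map $\delta\colon I^\perp\to\End(L)$, whose image we call $\Delta$. If $\Delta=0$, then $D(I^\perp,V,I)=0$ and $I$ is stable. So we suppose that $\Delta\neq0$.

\subsection{The action on the quotient}\label{s1}

We prove that
\begin{equation}
\n_L=\gl(L).\label{gl}
\end{equation}

\subsubsection*{Case a): $\Delta=\C\,\Id$}

Write $\delta_z=\lambda(z)\Id$, where $\lambda$ is a non-zero $\h$-invariant linear form on $I^\perp$. Take a Levi decomposition $\h=\mathfrak r\ltimes\mathfrak u$ and extend $\lambda$ to an $\mathfrak r$-invariant form on $V$. By (\ref{full}) the extension is not $\h$-invariant, so $\alpha=\lambda\circ A\neq0$ for some $A\in\mathfrak u$. Here $AV\subset I^\perp$ and $\alpha\in L^*$. By Proposition \ref{quotient}, the product $\alpha(y)x-\alpha(x)y$ belongs to $\cS_L$. Since $L^*$ is irreducible, this holds for every $\alpha\in L^*$. As $n\geq2$, the operators $y\mapsto\alpha(y)x-\alpha(x)y$ span $\gl(L)$.

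\subsubsection*{Case b): $\Delta\not\subset\C\,\Id$}

The Lie algebra generated by $\h_L$, $\Delta$ and $\Id$ acts irreducibly. Hence it equals $\mathfrak s\oplus\C\,\Id$, where $\mathfrak s$ is semisimple and is generated by the trace-free parts of $\h_L$ and $\Delta$. Let $\gl(L)\oplus\gl(L)$ act on products by
\[
((a,b)\Theta)(x,y)=a\Theta(x,y)-\Theta(bx,y)-\Theta(x,by).
\]
The space $\cS_L$ is preserved by pairs of scalars, by $(A,A)$ for $A\in\h_L$ and, according to (\ref{star}), by $(2\delta,\delta)$ for $\delta\in\Delta$. Its stabilizer $\mathfrak q$ in $\mathfrak s\oplus\mathfrak s$ therefore projects onto both summands, and $\mathfrak a=\{a\mid(a,0)\in\mathfrak q\}$ is an ideal of $\mathfrak s$.

If $\mathfrak a=0$, then $\mathfrak q=\{(\psi b,b)\}$ for an automorphism $\psi$ of $\mathfrak s$. This automorphism is $1$ on the trace-free part of $\h_L$ and $2$ on that of $\Delta$. Since these parts generate $\mathfrak s$, all eigenvalues of $\psi$ lie in $\{1,2,4,\ldots\}$, and $2$ occurs. This is impossible, because $\psi$ preserves the Killing form and so $\det\psi=\pm1$.

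Thus $\mathfrak a\neq0$. Write $L=L_1\otimes L_2$, with $\mathfrak a$ acting irreducibly on $L_1$, $\dim L_1\geq2$, and the complementary ideal acting on $L_2$. The set of $a\in\End(L)$ with $a\circ\cS_L\subset\cS_L$ is an associative algebra containing $\mathfrak a$. By Burnside's theorem it contains $\End(L_1)\otimes1$. Hence, for $\Theta\in\cS_L$ and every $a\in\End(L_1)$,
\[
(a\otimes1)\Theta_x\in\n_L\subset\End(L_1)\otimes1+1\otimes\End(L_2).
\]
This forces $\Theta_x\in\End(L_1)\otimes1$. For independent $s,t\in L_2$, skew-symmetry then gives
\[
\Theta(x\otimes s,y\otimes t)\in(L_1\otimes t)\cap(L_1\otimes s)=0.
\]
If $\dim L_2\geq2$, such pairs $(s,t)$ are dense and $\cS_L=0$, which is false. So $\dim L_2=1$, and $\cS_L=\Omega\otimes L$ for a non-zero invariant subspace $\Omega\subset\Lambda^2L^*$. The contractions of elements of $\Omega$ span $L^*$, by irreducibility. This proves (\ref{gl}). As $\Lambda^2L^*$ is irreducible under $\gl(L)$, we also obtain
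\begin{equation}
\cS_L=\Lambda^2L^*\otimes L\qquad\text{in Case b)}.\label{all}
\end{equation}

\subsection{Projection of the geodesics}\label{s2}

We now show that Case b) does not occur, and that in Case a) there is an $\h$-invariant symmetric bilinear form $b$ on $V$ with
\begin{equation}
b(z,z)=4\lambda(z)^2,\qquad z\in I^\perp.\label{b}
\end{equation}

Extend the metric and the Killing fields holomorphically to a neighbourhood of $o$ in a complexification of $M$. By (\ref{bracket}) and Proposition \ref{quotient}, the Killing fields with value at $o$ in $I^\perp$ form a subalgebra containing $\h$. Hence $I^\perp$ is tangent to a $\g$-invariant local foliation. Let $\pi$ be the projection onto its local leaf space, whose tangent space at $\pi(o)$ is $L$. By (\ref{gl}), $\pi_*\g$ is a finite-dimensional transitive algebra of vector fields with linear isotropy $\gl(L)$.

By a classical result of Lie, there is a coordinate $y\in L$ centred at $\pi(o)$ in which all these fields are projective. We recall the argument. By Poincar\'e's linearization theorem, a field vanishing at $\pi(o)$ with linear part $\Id$ is the Euler field in a suitable coordinate. The algebra is then spanned by homogeneous polynomial fields, and it contains all constant and linear ones. The quadratic fields form two non-isomorphic irreducible $\gl(L)$-modules: the fields $\alpha(y)y$ and the divergence-free fields. The latter cannot occur, since
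\[
[y_1^2\partial_1-2y_1y_2\partial_2,\;y_1^k\partial_2]=(k+2)y_1^{k+1}\partial_2
\]
would make the algebra infinite-dimensional. A cubic field whose partial derivatives are all proportional to $y$ has the form $f(y)y$ by Euler's identity, and differentiating gives $f=0$, as $n\geq2$. So there are no fields of degree three or more.

We can therefore write
\[
\pi_*X_v=\bar v+B_vy+\alpha_v(y)y,\qquad v\in V,
\]
where $B_v\in\End(L)$ and $\alpha_v\in L^*$ depend linearly on $v$. From (\ref{bracket}) we get
\[
B_z=2\delta_z,\qquad z\in I^\perp.
\]
The projected geodesic $c_v(t)=\pi(\exp_otv)$ is an integral curve of $\pi_*X_v$. Hence $c_v'(0)=\bar v$ and $c_v''(0)=B_v\bar v$. An element $h$ of the local isotropy group acts on the leaf space by a map
\begin{equation}
y\mapsto\frac{ay}{1+\beta(y)},\qquad a\in GL(L),\ \beta\in L^*,\label{moebius}
\end{equation}
which sends $c_v$ to $c_{hv}$. It follows that the cubic map
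\[
\Phi\colon V\to\Lambda^2L,\qquad\Phi(v)=c_v'(0)\wedge c_v''(0)=\bar v\wedge B_v\bar v,
\]
is $\h$-equivariant.

We apply equivariance to $A=\Theta_z$, with $\Theta\in\cS$ and $z\in I^\perp$. This operator acts trivially on $L$. Using (\ref{deltaTheta}) we obtain
\[
0=\bar v\wedge B_{Av}\bar v=2\,\bar v\wedge\delta_{Av}\bar v=-2\,\bar v\wedge\Theta(\bar v,\delta_z\bar v).
\]
In Case b) the product $\Theta$ is arbitrary, by (\ref{all}). Then $x\wedge\delta_zx=0$ for all $x\in L$ and $\delta_z$ is scalar, a contradiction. So we are in Case a).

Now $B_z=2\lambda(z)\Id$ for $z\in I^\perp$, and $\Phi(v)$ depends only on $\bar v$. By (\ref{gl}), some element of $\h$ acts on $L$ as the identity. Equivariance under this element reads $3\Phi=2\Phi$. Hence $\Phi=0$. Since $n\geq2$, we deduce that $B_v\bar v=m(v)\bar v$ for a linear form $m$ on $V$, and $m=2\lambda$ on $I^\perp$. Thus $\pi_*X_v$ is tangent to the line $\C\bar v$, and for $\bar v\neq0$ we have
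\[
c_v(t)=u(t)\bar v,\qquad u'=1+m(v)u+\alpha_v(\bar v)u^2,\qquad u(0)=0.
\]
The Schwarzian derivative of $u$ at $t=0$ equals $-\frac12b(v,v)$, where
\[
b(v,v)=m(v)^2-4\alpha_v(\bar v).
\]
A map (\ref{moebius}) replaces $u$ by $u/(1+\beta(\bar v)u)$, which has the same Schwarzian derivative. So $b$ is $\h$-invariant, and it satisfies (\ref{b}).

\subsection{The stable null subspace}\label{s3}

Let $K$ be the kernel of $b$ and put $Q=K^\perp$, $L'=V/K$. Then $Q$ is the image of the self-adjoint operator defined by $b$. In particular it is a quotient module of $V$, so $[\n,\n]Q=Q$.

We first determine $L'$. Let $Z=\ker\lambda\subset I^\perp$. By (\ref{b}), $b(Z,I^\perp)=0$, so $b$ defines an equivariant map $Z\to L^*$. Suppose that this map is zero. Then $L'$ is a non-zero self-dual quotient of $V/Z$, whose composition factors are $\C$ and $L$. By (\ref{gl}), $L^*$ is isomorphic to neither. Hence $L'$ is trivial, against (\ref{full}).

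Thus $Z\to L^*$ is onto. It follows that $K\subset I^\perp$, and then $K\subset Z$ by (\ref{b}). Consequently $\dim L'=2n+1$, and $J=Z/K\simeq L^*$ is a maximal null subspace of $(L',b)$ with orthogonal $I^\perp/K$. Let $\mathfrak p\subset\so(L',b)$ be the parabolic subalgebra preserving $J$. We claim that
\begin{equation}
\n_{L'}=\h_{L'}=\mathfrak p.\label{par}
\end{equation}
An element $E\in\n_{L'}$ inducing the identity on $L$ is diagonalizable on $L'$, with eigenvalues $1,0,-1$. The eigenspaces of $\operatorname{ad}E$ give $\mathfrak p\simeq\gl(L)\oplus J\oplus\Lambda^2J$, and $\n_{L'}$ is a graded subalgebra containing $\gl(L)$. If it did not contain the irreducible summand $J$, it would annihilate the kernel of $E$, against $\n L'=L'$. So it contains $J$ and $[J,J]=\Lambda^2J$. This proves (\ref{par}).

Next we show that $Q$ is stable. For $k\in K$, Proposition \ref{quotient} with $P=Q$ gives an operator $\delta'\in\End(L')$ induced by $D_k$. Every product $\Psi\in\cS_{L'}$ satisfies $b(\Psi(x,y),y)=0$, because $\n$ preserves $b$. For the product (\ref{star}) this identity says that
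\[
b(\Theta_xy,Cy)=0,\qquad C=\delta'+2\delta'^*,
\]
where $*$ denotes the adjoint with respect to $b$. By (\ref{par}), $b(Ay,Cy)=0$ for all $A\in\mathfrak p$. The algebra $\mathfrak p$ contains the operators $y\mapsto b(j,y)x-b(x,y)j$ for all $j\in J$ and $x\in L'$. Hence $b(j,y)Cy=b(j,Cy)y$. So generic vectors are eigenvectors of $C$, and $C$ is scalar. Then $\delta'=\frac13(2C^*-C)$ is scalar too. On the quotient $L$ it induces $\delta_k=\lambda(k)\Id=0$. Therefore $\delta'=0$, that is, $D(K,V,Q)=0$.

Finally, suppose that $Q$ is non-degenerate for $\langle\cdot,\cdot\rangle$. We identify $Q$ with $L'$ and let $\so(L',b)$ act trivially on $K$. By Proposition \ref{support} and (\ref{par}), $\mathfrak p\subset\h$. A tensor annihilated by $\mathfrak p$ is a highest weight vector of weight zero, so it is annihilated by $\so(L',b)$. This applies to the metric and to all the $\nabla^kR$. By (\ref{iso}) we get $\so(L',b)\subset\h$, which contradicts (\ref{par}). Hence $Q\cap Q^\perp$ is a non-zero stable null subspace, and Proposition \ref{key} is proved.

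\subsection{End of the proof}\label{s4}

We return to real notation, still under assumption (\ref{full}).

Suppose first that $V^{\C}$ has a non-zero $\h$-invariant null subspace. By Proposition \ref{key} we can choose a minimal non-zero stable null subspace $N\subset V^{\C}$. The stable subspace $N\cap\overline N^\perp$ is $0$ or $N$. In the first case $V^{\C}=N^\perp\oplus\overline N$. Applying (\ref{PP}) to $N$ and to $\overline N$ we get $\Theta(N,V^{\C},V^{\C})=0$ for all $\Theta\in\cS$, against (\ref{full}). So $N+\overline N$ is null. Its real points form a stable null subspace of $V$, and Proposition \ref{ricci} gives the first alternative.

Suppose now that there is no such subspace. Then every $\h$-invariant subspace of $V^{\C}$ is non-degenerate, and $V^{\C}$ is an orthogonal sum of irreducible modules $V_i$. Each $V_i=\n V_i$ is stable by Proposition \ref{support}. So $D$ and $R$ split into components $D_i$ and $R_i$ on the $V_i$, and the same is then true of all the $\nabla^kR$. By (\ref{iso}), $\h^{\C}=\bigoplus\h_i$ with $\h_i\subset\so(V_i)$ irreducible, and $\cS^{\C}=\bigoplus\cS_i$ with $\cS_i\neq0$. According to Theorem \ref{STHT}, either $\h_i=\so(V_i)$ or $V_i$ is the adjoint module of the simple algebra $\h_i$.

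In both cases $D_i\in\cS_i$. This is obvious in the first one. In the second, (\ref{basic}) and complete reducibility show that $D_i$ differs from an element of $\cS_i$ by an invariant $3$-form. Such a form is a multiple of the Cartan form, which lies in $\cS_i$. We conclude that
\begin{equation}
D\in\cS.\label{DinS}
\end{equation}
Hence $0$ is a geodesic form and $M$ is symmetric. Each $R_i$ is an $\h_i$-invariant curvature tensor with values in $\h_i$. So it has constant curvature in the first case, and it is a multiple of $\operatorname{ad}[x,y]$ in the second.

The modules $V_i$ are pairwise non-isomorphic and are thus permuted by complex conjugation. By (\ref{iso}), $R_i$ can vanish only if $V_i=\overline V_i$ and $\h_i=\so(V_i)$. Each real module $V_i$ and each pair $V_i\oplus\overline V_i$ gives a factor of $M$, which is determined by its curvature tensor. A real module gives a space of constant curvature, a simple group $K$ or its dual $K^{\C}/K$. A pair gives a complex sphere or a complex simple group. All these factors are exceptional, and the structures split by \S\ref{parallel}. This completes the proof of Theorem \ref{main}.

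\section{Proof of Theorem \ref{lorentz}}

An $\h$-invariant line $\R v$ is contained in $U^\perp$, since the operators $\Theta_v$ have rank at most one. If $U$ is non-degenerate, it therefore contains no invariant null line, and \S\ref{proofmain} leads to the second alternative of Theorem \ref{main}. By (\ref{DinS}) there is a geodesic form vanishing on $U^3$. It is unique, and we take it as $D^0$. If $M$ is indecomposable, then either $\cS=0$ or $M$ is exceptional. An exceptional Lorentzian space has constant curvature, because $\mathfrak{sl}(2,\R)$ is the only simple algebra with an invariant Lorentzian form and the complex spaces have neutral signature.

We thus assume that $U\cap U^\perp=\R p\neq0$. This line is stable, so $D_p$ has rank at most one and $D_p=0$. We have $p^\perp=U+U^\perp$, and $F=U/\R p$ is a Euclidean space. If $f\in U$ and $\n f\subset\R p$, then $\Theta_f=0$ for all $\Theta\in\cS$, and so $f\in\R p$. Hence $\n$ annihilates no non-zero vector of $F$, while it annihilates the complement $U^\perp/\R p$ of $F$ in $p^\perp/\R p$. We let $q$ be a null vector with $\langle p,q\rangle=1$.

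\subsection{The invariant structure}

Put $Z=\{z\in p^\perp\mid p\wedge z\in\h\}$ and take a Levi decomposition $\h=\mathfrak r\ltimes\mathfrak u$. Then $\mathfrak u\subset p\wedge Z$. The $\n$-module $Z/\R p$ is the sum of its intersections with $F$ and with $U^\perp/\R p$. So if $W$ is an $\mathfrak r$-invariant complement of $\R p$ in $U\cap Z^\perp$, we have
\[
U=(U\cap Z)\oplus W.
\]
The space $W$ is positive definite and is annihilated by $\mathfrak u$. Hence it is $\h$-invariant, with $\n W=W$, and it is stable by Proposition \ref{support}. It defines a Riemannian factor, on which $0$ is a geodesic form by (\ref{DinS}).

We claim that some geodesic form vanishes on $U^3$. To see this we may remove the factor just found. So we assume that $W=0$, which is automatic when $M$ is indecomposable. Then
\begin{equation}
p\wedge U\subset\h.\label{pU}
\end{equation}
For $f\in U$ we have $p\wedge D_f=-(p\wedge f)\cdot D\in\cS$. Contracting with $q$ we get $D_f-p\wedge D_fq\in\h$. Since $D_fq\in U$, it follows that $D_f\in\h$. Let $\Theta\in\Lambda^3(U\cap q^\perp)$ agree with $D$ on $U\cap q^\perp$. For $f\in U\cap q^\perp$ we have $D_f-\Theta_f\in p\wedge U$. Thus $\Theta\in\cS$, and $D-\Theta$ proves the claim.

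We now drop the assumption $W=0$. A geodesic form $D$ vanishing on $U^3$ satisfies
\begin{equation}
D_x|_F=\langle p,x\rangle\,\omega_D,\qquad x\in V,\label{omega}
\end{equation}
for some $\omega_D\in\so(F)$, because $D(U^\perp,U,V)=0$. As $\cS\subset\Lambda^3U$, we have $\mathfrak c\subset\so(F)$, and these geodesic forms make up an affine space over $p\wedge\mathfrak c$. Adding $p\wedge\omega$ to $D$ adds $\omega$ to $\omega_D$. Hence there is exactly one geodesic form $D^0$ such that
\[
D^0|_{U^3}=0,\qquad\tr(\omega_{D^0}\,\omega)=0\quad\text{for all }\omega\in\mathfrak c.
\]
These conditions are preserved by every isometry fixing $o$. Proposition \ref{structures} gives the first part of the theorem.

\subsection{The family of structures}

From now on $M$ is indecomposable, so (\ref{pU}) holds. Then $\mathfrak c$ is the image in $\so(F)$ of the Lie algebra $\h\cap\Lambda^2U$, and so it is a compact Lie algebra.

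Write $R(x,y)p=\rho(x,y)p$. From $R(p,p^\perp)=0$ and the Bianchi identity we get $\rho(p^\perp,p^\perp)=0$, and $\rho(p,V)=0$ by Proposition \ref{ricci}. Thus $\rho=p\wedge w$ with $w\in p^\perp$. Suppose that $\rho\neq0$. If $A\in\h$ and $Ap=ap$, the invariance of $\rho$ gives $Aw\equiv-aw$ in the Euclidean space $p^\perp/\R p$, so $a=0$. But then $R(x,y)p=\tilde R(x,y)p=0$ by (\ref{basic}), a contradiction. Hence $\rho=0$, and $p$ extends to a parallel vector field.

Put $R(x,y,z,w)=\langle R(x,y)z,w\rangle$. For $f\in U$ and $z,z',z''\in p^\perp$, we evaluate $(p\wedge f)\cdot R=0$ on $(q,z,z',z'')$ and on $(q,z,q,z')$. This gives
\[
R(f,z,z',z'')=0,\qquad R(f,z,q,z')=-R(f,z',q,z).
\]
Take $z\in U$. For $z'\in U$, the expression $R(f,z,q,z')$ is totally skew-symmetric in $f,z,z'$, so it vanishes by the Bianchi identity. For $z'\in U^\perp$ it vanishes because $R(U,U^\perp)=0$. Therefore $R(U,U)=0$, or equivalently
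\begin{equation}
R(x,y)|_F=0,\qquad x,y\in V.\label{flat}
\end{equation}

Let $D=D^0+p\wedge\omega$ with $\omega\in\mathfrak c$. By (\ref{omega}) and (\ref{flat}), and since $D_xy\in p^\perp$, the operators $\tilde R(x,y)$ of $D$ act trivially on $F$ and on $p$. So they annihilate $p\wedge\omega$. They lie in $\h$, so they also annihilate $D^0$. By Proposition \ref{structures}, $D$ is a naturally reductive structure.

\subsection{Completeness of the family}

Let $D$ be any naturally reductive structure and let $d$ be the $3$-form that it induces on $F$. We must prove that $d=0$. By (\ref{flat}), for $f,f'\in F$ the operator
\[
\tilde R(f,f')|_F=2d_{d_ff'}-[d_f,d_{f'}]
\]
annihilates $d$. The formula $\sigma(f,\cdot,\cdot,\cdot)=d_f\cdot d$ defines a $4$-form $\sigma$, and
\[
(d_f\cdot\sigma)(f',\cdot,\cdot,\cdot)=d_f\cdot(d_{f'}\cdot d)-d_{d_ff'}\cdot d.
\]
This $5$-tensor is thus symmetric in $f,f'$. It is also skew-symmetric in its last four arguments, so it vanishes. In particular $d_f\cdot(d_f\cdot d)=0$. As $d_f$ is skew-symmetric on the Euclidean space $\Lambda^3F$, we get $d_f\cdot d=0$. Hence $[f,f']=d_ff'$ makes $F$ a compact Lie algebra, and $\tilde R(f,f')|_F=\operatorname{ad}[f,f']$. Let $F'=[F,F]$.

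Take a Levi decomposition $\h_D=\mathfrak r\ltimes\mathfrak u$. We may choose $q$ spanning an $\mathfrak r$-invariant line, and we identify $F$ with $U\cap q^\perp$. An element of $\mathfrak u$ has the form $p\wedge z$ with $z\in p^\perp$ and $p\wedge D_z=0$. Then $D(z,F,F)=0$, that is, $z\perp F'$. So $F'\subset V$ is $\h_D$-invariant.

The image of $[\mathfrak r,\mathfrak r]$ in $\so(F)$ contains the semisimple algebra $\operatorname{ad}F'$. Moreover $[\mathfrak r,\mathfrak r]$ annihilates $q$ and $D$, so it commutes with $D_q$. The operator $D_q$ preserves $F$, and (\ref{centr}) applied to $d$ gives $D_qF'=0$. The space $F'^\perp$ is spanned by $q$, $U^\perp$ and the centre of $F$. We conclude that $D(F',F'^\perp,V)=0$. By \S\ref{parallel}, $F'$ defines a parallel positive definite distribution. Since $M$ is indecomposable, $F'=0$ and $d=0$. This completes the proof of Theorem \ref{lorentz}.

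\section{Study of some examples}

We first point out that Theorem \ref{main} cannot be obtained by complexifying the Riemannian statement. Let $J$ be an invertible skew-symmetric operator on a pseudo-Euclidean space $E$, with $\tr J^2\neq0$. The Heisenberg group with Lie algebra $E\oplus\R z$, bracket $[x,y]=\langle Jx,y\rangle z$ and $z$ a unit spacelike vector orthogonal to $E$ is naturally reductive (see \cite{Ov}). Its Ricci operator is $\frac12J^2$ on $E$ and $-\frac14\tr J^2$ on $z$, so it is invertible. If $J$ is not semisimple, neither is this operator, and no Riemannian metric has the same complexification.

In dimension four, Theorem \ref{lorentz} has the following consequence for the Lorentzian list of \cite{BCR}.

\begin{proposition}
A simply connected, indecomposable, non-symmetric Lorentzian $4$-manifold has at most one naturally reductive structure.
\end{proposition}

\begin{proof}
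If there were two, we would have $\mathfrak c\neq0$. Then $U=p^\perp$ and $\mathfrak c=\so(F)\simeq\so(2)$. This gives $D^0=p\wedge\omega_{D^0}=0$, so the manifold would be symmetric.
\end{proof}

In higher index, the distribution of Theorem \ref{main} need not contain a parallel vector field. Let $K$ be a simply connected compact simple group, and endow $K\ltimes\mathfrak k^*$ with the bi-invariant metric given by the duality pairing. The holonomy representation is the adjoint one, whose only proper non-zero invariant subspace is the null ideal $\mathfrak k^*$. So the space is indecomposable, is not exceptional and has no non-zero parallel vector field. All the multiples of its Cartan $3$-form are naturally reductive structures.

The first part of Theorem \ref{lorentz} also fails in higher index. The example is a homogeneous plane wave as in \cite{BO}, but with an indefinite transverse metric.

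\begin{proposition}
There is a naturally reductive metric of signature $(2,3)$ on $\R^5$ which is not reductive with respect to its full isometry group.
\end{proposition}

\begin{proof}
Let $E$ have a basis $e,w,e'$ whose only non-zero products are $\langle e,e'\rangle=\langle w,w\rangle=1$. Define $\omega\in\so(E)$ by $\omega e=e$, $\omega w=0$, $\omega e'=-e'$. On $\R^2\times E$ consider
\[
g=2\,du\,dv+\langle dx,dx\rangle+\langle S(u)x,x\rangle\,du^2,\qquad S(u)x=x+\exp(2u)\langle e,x\rangle e.
\]
The geodesic equations reduce to a linear system, so $g$ is complete. Let $o$ be the origin, $p=\partial_v$ and $q=\partial_u$. The fields
\[
\partial_v,\qquad\partial_u+\omega x,\qquad\xi(u)-\langle\xi'(u),x\rangle\partial_v\quad(\xi''=S\xi)
\]
are Killing. They correspond to the pairs $(p,0)$, $(q,\omega)$ and $(\xi(0),p\wedge\xi'(0))$. Hence the metric is homogeneous, $p\wedge E\subset\h$, and $D=p\wedge\omega$ is a geodesic form. The operators $R(x,y)$ and $\tilde R(x,y)$ lie in $p\wedge E$, which annihilates $D$. So $g$ is naturally reductive.

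Since $\Ric=-3\,du^2$, the algebra $\h$ annihilates $p$. The invariance of $\nabla R$ shows that its projection to $\so(E)$ commutes with $S'(0)$, and so annihilates $e$. The operator $N=e\wedge w$ commutes with every $S(u)$. Therefore $\h=\R N\oplus(p\wedge E)$.

An $\h$-invariant complement of $\h$ in $\g$ would contain a pair $(q,A)$ with $A\in\omega+\h$. Its bracket with $N$ is $(0,[N,A])$, which would have to vanish. But $[N,A]\equiv[N,\omega]=-N$ modulo $p\wedge E$.
\end{proof}

\end{document}
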